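\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{constr}[thm]{Construction}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defi}[thm]{Definition}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Short proofs for diameter critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Caccetta and H\"aggkvist conjectured that the average edge-degree of an
  $n$-vertex diameter-2-critical graph never exceeds $n$. Loh and Ma
  refuted this, using random graphs to reach $(\frac{10}{9}-o(1))n$. We
  prove their theorem in a few lines, with an explicit blow-up of the
  5-cycle which is a counterexample already on 41 vertices.

  We also give short proofs of the four other theorems of their paper. In
  particular, one maximal matching and the Cauchy-Schwarz inequality
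  replace their stability proof of the upper bound $(\frac65-c)n$, and give
  $c=\frac1{50}$ for every $n$.
\end{abstract}

\section{Introduction}

A graph is \emph{diameter-$k$-critical} if it has diameter $k$ and each of
its edges is needed for this: deleting any one leaves two vertices at
distance more than $k$ (possibly infinite). We write $n$ and $m$ for the
numbers of vertices and edges of a graph $G$, $d_v$ for the degree of $v$,
and $d_G(u,v)$ or $d(u,v)$ for distance. The open and closed neighborhoods
of $v$ are $N(v)$ and $N[v]$.

The best-known problem about these graphs is the Murty-Simon conjecture,
that $m\le n^2/4$ when $k=2$. After estimates by Plesn\'ik \cite{Pl},
Caccetta and H\"aggkvist \cite{CH}, and Fan \cite{Fan}, it was proved for
large $n$ by F\"uredi \cite{Fu}, and recently for all $n$ by Das and Fox
\cite{DF}. An early line of attack went through the \emph{average
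edge-degree}
\[
  \overline{d(e)}=\frac1m\sum_{uv\in E(G)}(d_u+d_v)=\frac1m\sum_v d_v^2 .
\]
Since $\overline{d(e)}\ge 4m/n$ by convexity, the bound $m\le n^2/4$ would
have followed from the next statement.

\begin{conj}[Caccetta-H\"aggkvist \cite{CH}]
  \label{conj:CH}
  Every diameter-2-critical graph satisfies $\overline{d(e)}\le n$.
\end{conj}

The main result of Loh and Ma \cite{LM} is that this fails by a constant
factor.

\begin{thm}[Loh-Ma {\cite[Theorem 1.3]{LM}}]
  \label{thm:main}
  Infinitely many diameter-2-critical graphs satisfy
  $\overline{d(e)}\ge(\frac{10}{9}-o(1))n$, where $o(1)\to0$ as
  $n\to\infty$.
\end{thm}

Their proof, the only one we know of, passes through two general
constructions. These take as input a sparse graph which, like its
complement, has diameter 2, and that graph is supplied by the probabilistic
method. Our first purpose is to give a direct proof. We keep the dense part
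of their example, and replace the random graph by two extra vertices. One
then needs only to read off neighborhoods and degrees.

The other four theorems of \cite{LM} also have short proofs. Caccetta and
H\"aggkvist \cite{CH} showed that $\overline{d(e)}\le\frac65n$ in diameter
2. By a long stability argument, Loh and Ma \cite[Theorem 1.4]{LM} lowered
this to $(\frac65-c)n$ for large $n$ and an unspecified $c>0$. We obtain an
explicit constant, with no restriction on $n$.

\begin{thm}
  \label{thm:upper}
  Every diameter-2-critical graph satisfies
  \[
    \overline{d(e)}\le\frac{7+\sqrt{13}}{9}\,n
    <\left(\frac65-\frac1{50}\right)n .
  \]
\end{thm}

We do not determine the best constant, which lies between $1.111$ and
$1.179$. In larger diameter, the conjectured inequality is true.

\begin{thm}[Loh-Ma {\cite[Theorem 1.5]{LM}}]
  \label{thm:higher}
  Fix $k\ge3$. Every diameter-$k$-critical graph has
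  $\overline{d(e)}\le n$, and infinitely many have
  $\overline{d(e)}\ge(1-o(1))n$.
\end{thm}

The last two results concern the number of edges. The first sharpens the
bound $3n^2/k$ of \cite[Theorem 1.7]{LM}. For fixed $k$ and large $n$, Wang,
Zhang and Zhu \cite{WZZ} have the stronger estimate
$\frac{n^2}{2k}+o(n^2)$.

\begin{thm}
  \label{thm:edges}
  For all $n$ and $k$, a diameter-$k$-critical graph has
  $m\le\frac{2n(n-1)}{k+2}$.
\end{thm}

\begin{thm}[Loh-Ma {\cite[Theorem 1.8]{LM}}]
  \label{thm:diam3}
  A diameter-3-critical graph has $m\le\frac{n^2}{6}+o(n^2)$.
\end{thm}

Section \ref{sec:constr} contains the entire proof of Theorem
\ref{thm:main}, and is independent of what follows. Sections
\ref{sec:higher} and \ref{sec:upper} prove Theorems \ref{thm:higher} and
\ref{thm:upper}, and Sections \ref{sec:edges} and \ref{sec:diam3} prove
Theorems \ref{thm:edges} and \ref{thm:diam3}. The only result we quote
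without proof is the triangle removal lemma, which is used for Theorem
\ref{thm:diam3} alone.

\section{A diameter-2-critical construction}
\label{sec:constr}

In this section, we prove Theorem \ref{thm:main}. The graph has five parts
$\{u\}$, $A$, $B$, $C$, $\{v\}$, arranged around a 5-cycle.

\begin{constr}
  \label{constr:G}
  Take a clique $B=\{b_1,\dots,b_t\}$ and an independent set $C$ of size
  $t$, with all edges between them. Attach a new vertex $a_i$ to each
  $b_i$, and let $A=\{a_1,\dots,a_t\}$. Finally, add an edge $uv$ on two
  new vertices, join $u$ to all of $A$, and join $v$ to all of $C$. The
  resulting graph $G_t$ is diameter-2-critical.
\end{constr}

\begin{proof}
  We have $A\subseteq N(u)$ and $\{a_i\}\cup B\cup C\subseteq N[b_i]$. A
  pair of vertices lying in none of these sets contains $u$ or $v$, and so
  lies on a 5-cycle $ua_ib_icv$ with $c\in C$. As $G_t$ is not complete,
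  its diameter is 2.

  An edge inside $B\cup C$ has the form $b_ix$. Since $N(a_i)=\{u,b_i\}$
  and $x$ is not adjacent to $u$, deleting this edge leaves
  $d(a_i,x)>2$. Every other edge contains $v$ or some $a_i$, and these
  vertices have independent neighborhoods. Such an edge is in no triangle,
  so deleting it leaves its endpoints at distance more than 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  The graph $G_t$ has $n=3t+2$ and $m=\binom t2+t^2+3t+1$. Vertices of $B$
  have degree $2t$ and vertices of $C$ have degree $t+1$, so
  \[
    \frac{\overline{d(e)}}{n}=\frac{\sum_x d_x^2}{nm}
    \ge\frac{t(2t)^2+t\cdot t^2}{(1+o(1))\cdot 3t\cdot\frac32t^2}
    =\frac{10}{9}-o(1). \qedhere
  \]
\end{proof}

\noindent\textbf{Remark.} The exact count is
$\sum_x d_x^2-nm=\frac t2(t^2-13t+2)$, so Conjecture \ref{conj:CH} fails
for every $t\ge13$. The graph $G_{13}$ has 41 vertices and 287 edges.

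The shape of $G_t$ is due to Loh and Ma \cite[Section 2]{LM}, who match a
graph $F$ to its complement and join an independent set $C$ to the
complement. Our graph is the outcome when $F$ is a star centered at $u$.
Their hypotheses exclude this choice, because the complement of a star is
disconnected, but $C$ provides the missing paths. Triangle-free blow-ups of
the 5-cycle are familiar diameter-2-critical graphs; see \cite{DFH}.

\section{Average edge-degree in higher diameter}
\label{sec:higher}

In this section, we prove Theorem \ref{thm:higher}. As in \cite{LM}, let
$\T_i$ be the set of vertex triples spanning exactly $i$ edges. Counting
paths with two edges, and then pairs formed by an edge and a vertex outside
it, gives
\begin{equation}
  \label{eq:triples}
  \sum_v d_v^2=6|\T_3|+2|\T_2|+2m,
  \qquad
  nm=3|\T_3|+2|\T_2|+|\T_1|+2m .
\end{equation}
Hence $\sum_v d_v^2-nm=3|\T_3|-|\T_1|$. We use the charging of triangles to
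$\T_1$ from \cite{LM}, with their notion of a foot extended so that one
argument covers every diameter.

\begin{defi}
  Let $T$ be a triangle and $x\in T$. A vertex $s\notin T$ is a
  \emph{foot of $T$ at $x$} if, for some $y\in T\setminus\{x\}$, every
  shortest path from $s$ to $y$ ends with the edge $xy$.
\end{defi}

\begin{lem}
  \label{lem:feet}
  If $G$ is diameter-$k$-critical and $k\ge2$, then
  $|\T_1|\ge\lceil\frac32(k-1)\rceil\,|\T_3|$.
\end{lem}

\begin{proof}
  Let $s$ be a foot of $T=\{x,y,z\}$ at $x$, with $y$ as in the definition.
  Then $x$ is strictly closer to $s$ than every other vertex of $N[y]$ is.
  In particular $s$ is adjacent to neither $y$ nor $z$, so
  $\{s,y,z\}\in\T_1$. This triple determines $s$ and the edge $yz$, and
  hence also $x$, the common neighbor of $y$ and $z$ nearest to $s$. So
  $|\T_1|$ is at least the total number of feet of all triangles.

  Now fix $T=\{x,y,z\}$, and let $f_x,f_y,f_z$ count its feet at $x,y,z$.
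  Take two vertices at distance more than $k$ in $G-xy$, and a shortest
  path $P$ between them in $G$. It contains $xy$, and it has length exactly
  $k$, since otherwise we could replace $xy$ by $xzy$. It avoids $z$,
  because shortest paths are induced. Each of its $k-1$ vertices
  $s\ne x,y$ is a foot at $x$ or at $y$. Indeed, if $s$ is on the side of
  $x$, say, then a shortest path from $s$ to $y$ avoiding $xy$ could be
  substituted into $P$. Thus $f_x+f_y\ge k-1$. Summing over the three edges
  of $T$ gives $f_x+f_y+f_z\ge\frac32(k-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
  For $k\ge3$, the lemma gives $|\T_1|\ge3|\T_3|$, so
  $\sum_v d_v^2\le nm$. For tightness, use the example of \cite{LM}: attach
  $n-k$ leaves to one end of a path on $k$ vertices. This tree is
  diameter-$k$-critical, and has $\overline{d(e)}\ge(n-k)^2/(n-1)$.
\end{proof}

\section{An upper bound in diameter 2}
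\label{sec:upper}

In this section, we prove Theorem \ref{thm:upper}. For $k=2$, Lemma
\ref{lem:feet} says that $|\T_1|\ge2|\T_3|$, which by \eqref{eq:triples}
already gives the factor $\frac65$. To do better, we show that each vertex
of degree above $n/2$ contributes many triples to $\T_2$. The proof applies
two known devices inside a single neighborhood: assigning non-edges to
edges, as in Hanson and Wang \cite{HW}, and switching along a maximal
matching, as in Das and Fox \cite{DF}.

\begin{lem}
  \label{lem:nbhd}
  Let $y$ be a vertex of a diameter-2-critical graph, and let
  $q_y=\max\{2d_y-n,0\}$. Then $N(y)$ contains at least $q_y^2/2$
  non-adjacent pairs.
\end{lem}

\begin{proof}
  Assume that $q_y>0$. Take a maximal matching between $N(y)$ and
  $R=V(G)\setminus N[y]$, and let $U$ be the set of unmatched vertices in
  $N(y)$. Then $|U|\ge d_y-|R|=q_y+1$. It suffices to inject the edges
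  inside $U$ into the non-edges between $U$ and $N(y)\setminus U$, since
  $N(y)$ then contains at least $\binom{|U|}{2}\ge q_y^2/2$ non-edges.

  An edge inside $U$ forms a triangle with $y$. By criticality, we can
  therefore name it $wx$ and choose a vertex $s$ so that $wxs$ is the only
  path of length at most 2 from $w$ to $s$. This forces $s\in R$. As $s$ is
  adjacent to the unmatched vertex $x$, it is matched to some
  $s^*\in N(y)\setminus U$. The pair $ws^*$ is a non-edge, since otherwise
  $ws^*s$ would be a second path. From this pair we recover $w$ and $s$,
  and then $x$ as their only common neighbor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
  Put $D=\sum_y d_y^2$ and $X=D-nm$. We may assume that $X>0$. By Lemma
  \ref{lem:feet}, $X=3|\T_3|-|\T_1|\le|\T_3|$. Also
  $2X=\sum_y d_y(2d_y-n)\le\sum_y d_yq_y$, so Cauchy-Schwarz and Lemma
  \ref{lem:nbhd} give
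  \[
    4X^2\le D\sum_y q_y^2\le 2D|\T_2| .
  \]
  Now \eqref{eq:triples} yields $D\ge6X+4X^2/D$. Thus $\rho=X/D$ satisfies
  $4\rho^2+6\rho\le1$, whence $\rho\le(\sqrt{13}-3)/4$ and
  \[
    \frac{\overline{d(e)}}{n}=\frac1{1-\rho}\le\frac{7+\sqrt{13}}{9}.
    \qedhere
  \]
\end{proof}

\section{Counting edges in any diameter}
\label{sec:edges}

We now prove Theorem \ref{thm:edges}. The double count is that of
\cite[Section 5]{LM}, phrased in terms of spanning trees. The gain comes
from also using a shortest cycle through each edge.

\begin{proof}[Proof of Theorem \ref{thm:edges}]
  Fix one breadth-first-search tree rooted at each vertex. These trees have
  $n(n-1)$ edges in total, so it suffices to show that each edge $e=xy$
  lies in at least $(k+2)/2$ of them. Let $W$ be the set of vertices whose
  distance to some vertex increases when $e$ is deleted. Every tree rooted
  in $W$ contains $e$. If $e$ is a bridge, then $|W|=n\ge k+1$, and we are
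  done.

  Otherwise, let $Q$ be a shortest path from $x$ to $y$ in $G-e$, of length
  $q$. Take two vertices at distance more than $k$ in $G-e$, and let $P$ be
  a shortest path between them in $G$, of length $p$. Replacing $e$ by $Q$
  in $P$ shows that $p+q\ge k+2$.

  Every vertex of $P$ is in $W$, since its distance to the end of $P$
  beyond $e$ must increase. Thus $|W|\ge p+1$. The vertex $i$ steps from
  $x$ along $Q$ has distance $q-i$ from $y$ in $G-e$, and at most $i+1$ in
  $G$, so it is in $W$ if $2i<q-1$. By symmetry, it is also in $W$ if
  $2i>q+1$. This omits at most two vertices of $Q$, so $|W|\ge q-1$. Adding
  the two bounds gives $2|W|\ge k+2$.
\end{proof}

\section{Counting edges in diameter 3}
\label{sec:diam3}

Let $G$ be diameter-3-critical. Our proof of Theorem \ref{thm:diam3}
follows the outline of Wang, Zhang and Zhu \cite{WZZ}, which builds on
\cite{Fu,LM} and already avoids the greedy algorithm of \cite{LM}. The
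further saving here is modest: one auxiliary graph replaces their sequence
of hypergraphs, and no edges need exceptional treatment in Lemma
\ref{lem:two}. We use the triangle removal lemma in its usual form.

\begin{thm}[Ruzsa-Szemer\'edi \cite{RS}]
  \label{thm:removal}
  For each $\varepsilon>0$ there is $\delta>0$ such that every $N$-vertex
  graph with at most $\delta N^3$ triangles can be made triangle-free by
  deleting at most $\varepsilon N^2$ edges.
\end{thm}

Say that a pair $\{u,v\}$ \emph{depends on} an edge $e$ if
$d_G(u,v)\le j<d_{G-e}(u,v)$ for $j=2$ or $j=3$. Then $e$ lies on every
shortest path from $u$ to $v$, so each pair depends on at most three edges.
Fix a positive integer $t$, and call an edge \emph{light} if at most $t$
pairs depend on it. All but at most $2n^2/t$ edges are light. Call a pair
\emph{bad} if it depends on two or more light edges.

\begin{lem}
  \label{lem:two}
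  At least two pairs depend on each edge $e$.
\end{lem}

\begin{proof}
  By criticality, some pair is at distance at least 4 in $G-e$, and this
  pair depends on $e$. Let $P$ be a shortest path joining it in $G$. Remove
  from $P$ an end edge other than $e$ or, if $P=e$, extend $P$ by one edge.
  The new path has length at most 2, and its ends are at distance at least
  3 in $G-e$. They form a second pair depending on $e$.
\end{proof}

\begin{lem}
  \label{lem:bad}
  For fixed $t$, there are $o(n^2)$ bad pairs.
\end{lem}

\begin{proof}
  Fix $\ell\in\{2,3\}$, and consider the bad pairs at distance $\ell$. Each
  depends on a light end edge of a shortest path, so we can name it
  $\{u,v\}$ with that edge being $ua$. Form a tripartite graph $\Gamma$ on
  three copies of $V(G)$ by inserting the triangle $(u,a,v)$ for each such
  pair.

  There are no other triangles in $\Gamma$. Indeed, in any triangle
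  $(u,a',v)$, the edge $(u,v)$ comes from an inserted triangle $(u,a,v)$,
  while $ua'\in E(G)$ and $d(a',v)=\ell-1$. So $ua'$ begins a shortest path
  from $u$ to $v$, which forces $a'=a$. Thus $\Gamma$ has at most $n^2$
  triangles, and by Theorem \ref{thm:removal} some $o(n^2)$ edges meet them
  all.

  It remains to check that each edge of $\Gamma$ is in at most $2t$
  triangles. An edge $(u,v)$ is in one, and an edge $(u,a)$ is in at most
  $t$ because $ua$ is light. For an edge $(a,v)$, fix a shortest path $Q$
  from $a$ to $v$. In each triangle $(u,a,v)$, the bad pair $\{u,v\}$
  depends on a light edge other than $ua$, and this must be one of the at
  most two edges of $Q$. That leaves at most $2t$ choices for $u$.
\end{proof}

\begin{lem}[F\"uredi \cite{Fu}]
  \label{lem:furedi}
  If an $n$-vertex graph $H$ has $r$ pairs of vertices with no common
  neighbor, then $e(H)+r\le n^2/2$.
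\end{lem}

\begin{proof}
  This is clear if $H$ has no edges. Otherwise take an edge $xy$. If
  another vertex $z$ is adjacent to one of $x,y$, then it shares a neighbor
  with the other. So $zx$ and $zy$ together contribute at most 2 to
  $e(H)+r$, as does $xy$ itself. By induction on $H-x-y$, the total is at
  most $(n-2)^2/2+2(n-2)+2=n^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diam3}]
  Let $H$ be the spanning subgraph of light edges, and let $r_1$ be the
  number of pairs depending on exactly one light edge. Lemmas \ref{lem:two}
  and \ref{lem:bad} give $2e(H)\le r_1+o(n^2)$.

  None of these $r_1$ pairs has a common neighbor in $H$. For if $\{u,v\}$
  depends on some edge and $uwv$ is a path in $H$, then $uwv$ is the only
  path of length at most 2 from $u$ to $v$ in $G$, so $\{u,v\}$ depends on
  both $uw$ and $wv$. Lemma \ref{lem:furedi} now gives
  $3e(H)\le n^2/2+o(n^2)$. Hence
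  \[
    m\le\frac{n^2}{6}+\frac{2n^2}{t}+o(n^2)
  \]
  for every fixed $t$, which proves the theorem.
\end{proof}

\end{document}
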